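# Anomalous damping and dispersion of sound in a superfluid smectic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading corrections to the linear sound dispersion of a rotationally invariant superfluid smectic at zero temperature, in two and three dimensions and for arbitrary density-strain coupling. Zero-point undulations of the layers add a non-analytic term to both sound frequencies. At any interaction strength, its amplitude is fixed by the hydrodynamic parameters and the splay constant. First sound decays into pairs of undulations at a rate proportional to $q^{3/2}$ in two dimensions and to $q^2$ in three. Second sound is too slow for this process in every direction and instead acquires an upward dispersion with the same exponents. When it travels normal to the layers, it decays through a three-phonon vertex that diverges at long wavelengths, at a rate proportional to $q^{11/4}$ or $q^5\ln^2 q$. All amplitudes are given explicitly, as is the damping at temperatures comparable to the phonon energy.

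## 1. Introduction

Since the work of Andreev and Lifshitz [1], an additional sound mode has been regarded as the characteristic dynamical property of a supersolid. Their hydrodynamics was put into Lagrangian form by Son [2] and by Yoo and Dorsey [3]. Hofmann and Zwerger [4] treated a superfluid whose density is modulated in one direction only, a superfluid smectic. Normal to the layers, they found two undamped modes with velocities

$$
c_{1,2}^2=\frac12\left[\frac K\rho+\frac B{\rho_n}\pm\sqrt{\Big(\frac K\rho+\frac B{\rho_n}\Big)^2-4\frac{\rho_s}{\rho}\frac{KB}{\rho\rho_n}}\,\right].\tag{1}
$$

Here $K$ and $B$ are the bulk and layer compression moduli, and $\rho=\rho_s+\rho_n$ is the mass density, split into superfluid and normal parts. Related equations describe layered nuclear matter [5]. Hydrodynamic velocities of this type have since been compared with microscopic calculations for one-dimensional supersolids [6,7]. The most complete results for stripe phases at zero temperature are due to Cook, Lee and Blakie [8] and to Poli et al. [9]. Between them, these works cover all propagation angles, density-strain coupling, orientational anisotropy and spin-orbit coupling. They are all harmonic theories. They fix the limit of $\omega/q$ as $q\to0$, but give no lifetime and contain no fluctuation correction to the dispersion.

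In a classical smectic, such corrections are large because bending the layers costs little energy. Thermal undulations renormalize the elastic constants [10] and, as shown by Mazenko, Ramaswamy and Toner [11], make several viscosities diverge as $1/\omega$. At zero temperature the responsible nonlinearity is irrelevant in the renormalization group sense [12], so the sound velocities remain well defined. An irrelevant coupling can nevertheless control the damping. A related example is the decay of longitudinal phonons into flexural pairs in nanotubes and atomically thin crystals [13,14].

Here we show that the quantum counterpart of the mechanism of Ref. [11] gives the leading correction to Eq. (1) and to its extensions, and we calculate this correction in closed form. The central results are the complex dispersion (19), valid at all angles, and the linewidths (27) and (28) of longitudinal second sound. To our knowledge they have not been obtained before. They differ from the Beliaev rates of a uniform Bose gas, which scale as $q^3$ in two dimensions and $q^5$ in three [15,16]. Our method is low-energy effective field theory. It is an expansion in $q$ and does not require weak interactions, but it takes the existence of the smectic ground state as given.

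Section 2 derives the dispersion of both modes, and Sec. 3 the decay of second sound. Section 4 discusses the size of the effects and the limits of the results. Appendix A contains the power counting, and Appendix B the extension to low temperatures.

## 2. Sound modes and zero-point undulations in a superfluid smectic

### 2.1. Harmonic modes

Consider bosons with short-range interactions in $d=2$ or $3$ dimensions, and set

$$\nu=(d-1)/2 .$$

We assume Galilean, rotational and time-reversal invariance. The ground state is a stable, reflection-symmetric smectic with layers normal to $y$ and with the period that minimizes the energy. Its only gapless fields are the superfluid velocity potential $\phi$ and the layer displacement $u$.

Following Son [2], we build the Lagrangian from the invariants

$$
X=-\dot\phi-\tfrac12(\nabla\phi)^2,\qquad e=u'-\tfrac12(\nabla u)^2,\qquad W=\dot u-\phi'+\nabla\phi\cdot\nabla u,\tag{2}
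$$

where a prime denotes $\partial_y$. They are the change in chemical potential per unit mass, the strain, and the velocity of the layers relative to the superfluid. The symmetries allow

$$
\mathcal L=\rho X+\frac\chi2X^2+\gamma Xe-\frac B2e^2+\frac{\rho_n}2W^2-\frac{K_1}2(\nabla^2u)^2+\dots,\tag{3}
$$

where the dots stand for terms with more invariants or more derivatives. A term linear in $e$ is absent because the period is optimal.

The density change is $\delta\rho=\chi X+\gamma e$. Thus $\chi=\rho^2/K$, and $\gamma$ is the density-strain coupling. The modulus $B$ is taken at fixed chemical potential, and $K_1$ is the splay constant. We take $\chi,B,K_1,\rho_n,\rho_s>0$ and $g\equiv\rho_n+\gamma\neq0$. An important role is played by the layer stress

$$
\sigma=-\partial\mathcal L/\partial e=Be-\gamma X .\tag{4}
$$

Up to total derivatives and higher gradients, the quadratic part of Eq. (3) is

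$$
\mathcal L_2=\frac\chi2\dot\phi^2-\frac{\rho_s}2\phi'^2-\frac\rho2(\nabla_\perp\phi)^2+\frac{\rho_n}2\dot u^2-\frac B2u'^2-\frac{K_1}2(\nabla_\perp^2u)^2-g\dot\phi u' .\tag{5}
$$

Its modes obey

$$
(\chi\omega^2-\rho_sk_y^2-\rho k_\perp^2)(\rho_n\omega^2-Bk_y^2-K_1k_\perp^4)=g^2\omega^2k_y^2 .\tag{6}
$$

For a wave vector $\mathbf q$ at a fixed angle $\psi$ to the $y$-axis, $K_1$ drops out as $q\to0$. Define

$$
v=\sqrt{B/\rho_n},\qquad w=v|\cos\psi|,\qquad c_0^2=(\rho_s\cos^2\psi+\rho\sin^2\psi)/\chi .
$$

The velocities $c_1>c_2$ are then the roots of

$$
(c^2-c_0^2)(c^2-w^2)-\frac{g^2}{\chi B}\,c^2w^2=0 .\tag{7}
$$

This is the result of Ref. [8] for an isotropic system. It reduces to Eq. (1) for $\psi=\gamma=0$. For $w\ne0$, the left-hand side is negative both at $c=w$ and at $c=c_0$. Hence

$$
c_2<w<c_1,\qquad c_2<c_0 .\tag{8}
$$

Equation (6) has a second low-frequency regime, $k_y\sim k_\perp^2$, familiar from the thermodynamics of stripe phases [17]. There the lower branch is a pure undulation with frequency

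$$
E_{\mathbf k}=\sqrt{v^2k_y^2+m^2},\qquad m=v\ell k_\perp^2,\qquad \ell=\sqrt{K_1/B}.\tag{9}
$$

Two undulations with total momentum $\mathbf q$ have a frequency of at least $v|q_y|=wq$. By Eq. (8), first sound always lies inside this two-particle continuum, and second sound always lies below it.

### 2.2. Coupling of sound to undulations

A phonon of frequency $\omega$ couples to undulations with $k_\perp\sim\omega^{1/2}$. On this scale its own transverse momentum is negligible. Inserting the nonlinear strain (2) into Eq. (3) shows that the undulations move in the stress field $\sigma$ of the sound wave according to

$$
\mathcal L_U=\frac{\rho_n}2\dot u^2-\frac B2u'^2-\frac{K_1}2(\nabla_\perp^2u)^2+\frac\sigma2(\nabla_\perp u)^2 .\tag{10}
$$

The last term contains no new parameter. A tilt of the layers enters the energy only through $e$, so its coefficient is the stress (4) itself. Appendix A shows that all other couplings, and all graphs with more loops, are suppressed by powers of $q$.

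Integrating out $u$ in Eq. (10) adds $\frac\hbar2\mathrm{Tr}\ln(G^{-1}-\sigma k_\perp^2)$ to the imaginary-time action. Here $G^{-1}=\rho_n(p^2+m^2)$, and $p=(\Omega,vk_y)$ combines the imaginary frequency with the longitudinal momentum. Expanding the logarithm gives the nonlocal terms

$$
\delta\mathcal L=\tfrac12\Pi\sigma^2+\tfrac16\Lambda\sigma^3+\dots,\qquad
\Pi=\frac\hbar2\int k_\perp^4\,GG,\qquad \Lambda=\hbar\int k_\perp^6\,GGG,\tag{11}
$$

with measure $d\Omega\,d^dk/(2\pi)^{d+1}$. The transverse part of the measure can be written as

$$
\int\frac{d^{d-1}k_\perp}{(2\pi)^{d-1}}=\frac1{\pi(4v\ell)^\nu}\int_0^\infty m^{\nu-1}dm .
$$

The strength of the quantum fluctuations is then measured by a single dimensionless number,

$$
\eta=\frac{\hbar v}{B\ell^{\,d+1}} ,
$$

and Eq. (11) becomes

$$
B\Pi=\frac{\eta}{2\pi4^\nu}\Big(\frac\ell v\Big)^{\nu}\int_0^\infty m^{\nu+1}I_2\,dm,\qquad
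B^2\Lambda=\frac{\eta}{\pi4^\nu}\Big(\frac\ell v\Big)^{\nu-1}\int_0^\infty m^{\nu+2}I_3\,dm .\tag{12}
$$

Here $I_n$ is the integral over $d^2p/(2\pi)^2$ of a product of $n$ factors $1/(p^2+m^2)$ with shifted arguments. In particular,

$$
I_2(Q)=\frac1{4\pi}\int_0^1\frac{dz}{m^2+z(1-z)Q^2},\qquad Q^2=v^2q_y^2-(\omega+i0)^2 .\tag{13}
$$

The static part $\Pi(0)$ is already contained in the physical values of $B$, $\gamma$ and $\chi$, and must be subtracted. What remains converges. With $M^2=z(1-z)Q^2$, we use

$$
\int_0^\infty \frac{m^{s-1}M^2}{m^2+M^2}\,dm=\frac{\pi M^s}{2\sin(\pi s/2)},\qquad 0<s<2 .
$$

The integral over $z$ is a beta function, so that

$$
\int_0^\infty m^{s+1}[I_2(Q)-I_2(0)]\,dm=-h(s)\,Q^s,\qquad h(s)=\frac{\Gamma(1+s/2)^2}{8\sin(\pi s/2)\,\Gamma(2+s)} .\tag{14}
$$

Setting $s=\nu$ gives the subtracted response,

$$
B\Pi=-C_d\,\eta\,(Q\ell/v)^\nu,\qquad C_2=\frac{\Gamma(1/4)^2}{192\sqrt2\,\pi^{3/2}}\approx0.00869,\qquad C_3=\frac1{512}.\tag{15}
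$$

### 2.3. Complex sound velocities

For a plane wave with $\omega=cq$, we use the linearized amplitudes $(X,e)$ as variables. The Lagrangian $\mathcal L_2+\frac12\Pi\sigma^2$ is then the quadratic form with matrix $\mathsf M+\Pi\,\mathbf s\mathbf s^T$, where

$$
\mathsf M=\begin{pmatrix}\chi(1-c_0^2/c^2)&g\\ g&B(c^2/w^2-1)\end{pmatrix},\qquad \mathbf s=\begin{pmatrix}-\gamma\\ B\end{pmatrix}.
$$

Its determinant is

$$
\frac{\chi B}{c^2w^2}(c^2-c_1^2)(c^2-c_2^2)+\Pi\,\big(\gamma^2\mathsf M_{22}+2\gamma Bg+B^2\mathsf M_{11}\big).\tag{16}
$$

At an unperturbed root, $\mathsf M_{11}\mathsf M_{22}=g^2$. The last bracket therefore equals

$$
\frac{(\gamma\mathsf M_{22}+Bg)^2}{\mathsf M_{22}}=\frac{B(\gamma c^2+\rho_nw^2)^2}{w^2(c^2-w^2)} .
$$

To first order in $\Pi$, the root $c_j$ shifts by

$$
\frac{\delta c_j}{c_j}=-\frac12Z_jB\Pi,\qquad Z_j=\frac{(\gamma c_j^2+\rho_nw^2)^2}{\chi B\,|c_j^2-w^2|\,(c_1^2-c_2^2)} .\tag{17}
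$$

The weights $Z_j$ are non-negative. By Eq. (7), $(c_1^2-w^2)(w^2-c_2^2)=g^2w^4/\chi B$. Without density-strain coupling they therefore reduce to

$$
Z_1=\frac{w^2-c_2^2}{c_1^2-c_2^2},\qquad Z_2=1-Z_1\qquad(\gamma=0).\tag{18}
$$

Now let $r_j=|c_j^2-w^2|^{1/2}/v$. The ordering (8) implies $Q=-ivr_1q$ for first sound and $Q=vr_2q$ for second sound. Combining Eqs. (15) and (17), we obtain

$$
\boxed{\begin{aligned}
\omega_1&=c_1q\Big[1+\tfrac12C_dZ_1\eta\,e^{-i\pi\nu/2}(r_1q\ell)^\nu+O(q^{2\nu})\Big],\\
\omega_2&=c_2q\Big[1+\tfrac12C_dZ_2\eta\,(r_2q\ell)^\nu+O(q^{2\nu})\Big].
\end{aligned}}\tag{19}
$$

Error terms are understood up to logarithms. The result holds for $q\to0$ at any fixed $\psi\neq\pi/2$. For first sound it also holds at $\psi=\pi/2$, where the correction amounts to $\chi\to\chi+\gamma^2\Pi$ and $Z_1=\gamma^2/\chi B$. The new term dominates the relative $q^2$ corrections of a harmonic theory.

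The damping rate $\Gamma_1=-\mathrm{Im}\,\omega_1$ of first sound is

$$
\Gamma_1=\frac{C_2}{2\sqrt2}\,Z_1\eta\,c_1(r_1\ell)^{1/2}q^{3/2}\quad(d=2),\qquad
\Gamma_1=\frac{Z_1\eta\,c_1r_1\ell}{1024}\,q^2\quad(d=3).\tag{20}
$$

In two dimensions, this exceeds any viscous $q^2$ damping at long wavelengths, and it comes with a frequency shift of equal size. In three dimensions and for $\omega\gg v|q_y|$, the correction acts on the layer modulus as $B\to B(1-B\Pi)=B-i\omega\zeta$, with

$$
\zeta=\frac{\hbar}{512\,\ell^3}.\tag{21}
$$

The ground state thus has a finite viscosity for layer compression, which depends only on the ratio $K_1/B$.

## 3. Collinear decay and the lifetime of second sound

Second sound is undamped at the order of Eq. (19). We now find its linewidth for propagation normal to the layers, the case described by Eq. (1). In this section $c_j$, $Z_2$ and $r_2$ refer to $\psi=0$, and we exclude the accidental case $Z_2=0$.

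### 3.1. Kinematics

Every harmonic mode satisfies $\omega\ge c_2|k_y|$, with equality only for second sound on the axis. To see this, take $\omega\le c_2|k_y|$. At $k_\perp=0$, both brackets in Eq. (6) are negative by Eq. (8), and their product is at least as large as the right-hand side. A nonzero $k_\perp$ strictly increases the product, so there is no solution.

Near the axis, expanding Eq. (6) in $k_\perp^2$ and adding the correction (19) gives

$$
\omega_2(\mathbf k)\simeq c_2k_y+\frac{c_\perp^2k_\perp^2}{2c_2k_y}+\alpha k_y^{1+\nu},\tag{22}
$$

$$
c_\perp^2=\frac\rho\chi\,\frac{v^2-c_2^2}{c_1^2-c_2^2},\qquad \alpha=\tfrac12c_2C_dZ_2\eta\,(r_2\ell)^\nu .
$$

Since $\alpha>0$, decay into two nearly collinear phonons is always allowed at small $q$, whatever the curvature of the mean-field spectrum.

This is also the leading channel. The non-negative quantities $\omega-c_2k_y$ of all decay products must add up to $\alpha q^{1+\nu}$. Almost all the energy therefore goes into nearly collinear second sound. If there were only one such phonon, the remaining products would have to carry frequency and longitudinal momentum in a ratio of at most $c_2+O(q^\nu)$. Only further collinear second sound can do so. In particular, an undulation pair needs a ratio of at least $v$. Every final state thus contains at least two collinear phonons.

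Additional quanta are suppressed. By Appendix A, a further cubic vertex has weight $q^{2\nu}$, while a nearly resonant intermediate state gains at most a factor $q^{-\nu}$. A further leg on an existing vertex costs at least $q^\nu$.

### 3.2. The three-phonon vertex

Let the two products have longitudinal momenta $xq$ and $(1-x)q$. To leading order, the three legs of $\Lambda$ carry the parallel two-vectors $Q$, $xQ$ and $(1-x)Q$, with real $Q=vr_2q$. The three denominators in $I_3$ are $D_t=(p+tQ)^2+m^2$ with $t=0,x,1$. They satisfy

$$(1-x)D_0+xD_1-D_x=x(1-x)Q^2 .$$

Dividing by $D_0D_xD_1$ and integrating over $p$ gives

$$
I_3=\frac{(1-x)I_2\big((1-x)Q\big)+xI_2(xQ)-I_2(Q)}{x(1-x)Q^2}.\tag{23}
$$

The coefficients in the numerator sum to zero. We may therefore subtract $I_2(0)$ from each term and apply Eq. (14) with $s=\nu+1$. Writing $F_a(x)=1-x^a-(1-x)^a$, we find for $d=2$

$$
B^2\Lambda=\frac{C'\eta}{\sqrt{r_2q\ell}}\,\frac{F_{5/2}(x)}{x(1-x)},\qquad C'=\frac{h(3/2)}{2\pi}=\frac{3\,\Gamma(3/4)^2}{80\sqrt2\,\pi^{3/2}} .\tag{24}
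$$

For $d=3$, the integral (14) with $s=2$ diverges logarithmically. With a microscopic cutoff $m_*$ it equals $-(Q^2/24\pi)[\ln(m_*/Q)+O(1)]$. Since $F_3=3x(1-x)$,

$$
B^2\Lambda=\frac{\eta}{32\pi^2}\ln\frac1{q\ell}+O(1).\tag{25}
$$

In both cases $\Lambda$ diverges as $q\to0$. It therefore dominates the local cubic couplings in Eq. (3), and the linewidth becomes independent of the third derivatives of the equation of state.

### 3.3. Decay rate

Equation (17) is the first-order frequency shift caused by the energy $-\frac12\Pi\int\sigma^2$. This fixes the stress carried by one phonon in a volume $V$ as $|\langle\mathbf k|\sigma|0\rangle|^2=BZ_2\hbar\omega_2/2V$. The squared matrix element of $-\frac16\Lambda\int\sigma^3$ is then

$$\Lambda^2\,(\hbar BZ_2c_2/2)^3\,qk_y(q-k_y)/V .$$

In the golden rule, we include a factor $1/2$ for identical products and another because $\Gamma_2$ is the decay rate of the amplitude. This gives

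$$
\Gamma_2=\frac{\hbar(BZ_2c_2)^3q^4}{32}\int_0^1dx\;x(1-x)\,\Lambda^2\int\frac{d^{d-1}k_\perp}{(2\pi)^{d-1}}\,\delta(\Delta-bk_\perp^2),\tag{26}
$$

where, from Eq. (22),

$$
\Delta=\alpha q^{1+\nu}F_{1+\nu}(x),\qquad b=\frac{c_\perp^2}{2c_2q\,x(1-x)} .
$$

The transverse integral equals $1/(2\pi\sqrt{b\Delta})$ for $d=2$ and $1/(4\pi b)$ for $d=3$. Inserting Eq. (24) and $\hbar/B=\eta\ell^{d+1}/v$, we obtain in two dimensions

$$
\boxed{\;\Gamma_2\simeq\frac{C'^2J}{32\pi\sqrt{C_2}}\;\frac{c_2^3}{vc_\perp}\,\frac{(Z_2\eta)^{5/2}}{r_2^{5/4}}\;\ell^{7/4}q^{11/4}\;},\qquad
J=\int_0^1\frac{F_{5/2}(x)^2\,dx}{\sqrt{x(1-x)F_{3/2}(x)}} .\tag{27}
$$

The number $J$ is finite because the integrand vanishes linearly at both ends.

In three dimensions, Eq. (26) gives $\Gamma_2=\hbar(BZ_2)^3\Lambda^2c_2^4q^5/(1920\pi c_\perp^2)$. With Eq. (25) this becomes

$$
\boxed{\;\Gamma_2\simeq\frac{(Z_2\eta)^3}{15\cdot2^{17}\pi^5}\;\frac{c_2^4}{vc_\perp^2}\;\ell^4q^5\ln^2(q\ell)\;},\tag{28}
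$$

with a relative error of order $1/|\ln q\ell|$. In both dimensions $\Gamma_2\ll\alpha q^{1+\nu}$, so it is consistent to use sharp energies in Eq. (26).

The normalization can be checked on a uniform dilute gas in three dimensions. Its cubic energy $\delta\rho\,v_s^2/2$ corresponds to $(BZ_2)^3\Lambda^2\to9/\rho c^2$, and $c_\perp=c_2=c$. Equation (26) then returns Beliaev's rate $3\hbar q^5/640\pi\rho$ [15].

## 4. Summary and consequences for experiments

The velocities of Refs. [4,8] are the first terms of a non-analytic expansion, whose next terms are given by Eq. (19). One additional constant, the splay modulus, determines these terms and the linewidths of both longitudinal modes:

| | $d=2$ | $d=3$ |
|---|---|---|
| Damping of first sound | $q^{3/2}$ | $q^2$ |
| Frequency shift of second sound | $q^{3/2}$ | $q^2$ |
| Damping of longitudinal second sound | $q^{11/4}$ | $q^5\ln^2q$ |

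Even this constant cancels in the ratio of the first two quantities. For $\gamma=0$ and equal wave vectors, Eqs. (18) and (19) give

$$
\lim_{q\to0}\frac{\Gamma_1}{\mathrm{Re}\,\omega_2-c_2q}=\sin\frac{\pi\nu}2\;\frac{c_1}{c_2}\left(\frac{w^2-c_2^2}{c_1^2-w^2}\right)^{1-\nu/2}.\tag{29}
$$

This relation involves only harmonic velocities and contains neither $\hbar$ nor $K_1$.

The two-dimensional dispersion (19) also applies to a planar gas with dipoles normal to the plane. The $1/r^3$ tail adds an energy proportional to $|\mathbf k||\delta\rho|^2$, whose effect lies within the stated error. For the untilted dysprosium stripes of Ref. [9], the quoted parameters are $\rho_s/\rho=0.54$, $K/\rho=3.8\,\mathrm{mm^2/s^2}$ and $v^2=0.29\,\mathrm{mm^2/s^2}$, at $2500$ atoms per $\mu\mathrm m^2$. Normal to the layers they give

$$
\Gamma_1/c_1q\approx2\times10^{-4}\,\eta\sqrt{q\ell},\qquad \eta\approx6\times10^{-4}\,(1\,\mu\mathrm m/\ell)^3 .
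$$

The zero-temperature effect is therefore very small in such dilute gases. It is larger in strongly correlated stripes with few particles per area $\ell^2$, and it is enhanced by thermal undulations (Appendix B). The laws (27) and (28) are harder to reach, since $\Lambda$ must first exceed the local cubic couplings. If these are of natural size, this requires $q\ell\ll(C'\eta)^2$ in two dimensions.

Spontaneous breaking of rotational symmetry is essential. An orientational stiffness $A$, such as that produced by tilted dipoles [8], adds $Ak_\perp^2/\rho_n$ to $m^2$. Equation (15) then holds only for $|Q|\gg A/\sqrt{\rho_nK_1}$. The results likewise do not apply to Raman-induced stripes or to narrow tubes, which have no soft undulations. Finally, the zero-temperature linewidth of oblique second sound lies within the error term of Eq. (19), and we have not determined it.

## Appendix A. Power counting

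We use the expansion of loop integrals by momentum regions [18]. Let $\epsilon$ be the external frequency in microscopic units. Modes of much higher frequency contribute terms that are polynomial in the external momenta and respect the symmetries. They are absorbed in the coefficients of Eq. (3). Modes of much lower frequency couple only through field gradients, whose mean squares vanish as positive powers of that frequency.

At frequency $\epsilon$, the poles (6) lie in two regions:

- the sound region S, with $k_y\sim k_\perp\sim\epsilon$ and a space-time cell of volume $\epsilon^{-2-2\nu}$;
- the undulation region U, with $k_y\sim k_\perp^2\sim\epsilon$ and a cell of volume $\epsilon^{-2-\nu}$.

The size of each field follows from requiring that the action (5) of one cell be of order $\hbar$. We write the size of a field derivative as $\epsilon^{a+\nu}$ in S and as $\epsilon^{a+\nu/2}$ in U. All first derivatives in S have $a=1$. In U the values are

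| Derivative | $\nabla_\perp u$ | $\dot u,\ u',\ \nabla_\perp^2u,\ \nabla_\perp\phi$ | $\dot\phi,\ \phi'$ |
|---|---|---|---|
| $a$ | $1/2$ | $1$ | $3/2$ |

Every monomial in $X$, $e$, $W$ and $\nabla^2u$ has total $a\ge1$. The only nonlinear monomial with $a=1$ is $(\nabla_\perp u_U)^2$, which occurs in $e$. The Lagrangian is at least quadratic in the invariants, apart from $\rho X$, which is equivalent to $-\rho(\nabla\phi)^2/2$. Each of its terms therefore has $a=2+\delta$ with $\delta\geq0$.

The terms with $\delta=0$ that contain U fields are those of Eq. (10), the decoupled term $(\nabla_\perp\phi_U)^2$, and the self-interactions $u_U'(\nabla_\perp u_U)^2$ and $(\nabla_\perp u_U)^4$. Terms with a single U field vanish by conservation of transverse momentum.

Define the weight of a term as its action per cell. A vertex with $n_U\geq2$ legs in U and $n_S$ legs in S has weight $\epsilon^{\delta+(n_U/2+n_S-1)\nu}$ per U cell. Now consider a connected graph of U lines with $L$ loops and $n$ external S legs. The sum of $n_U/2-1$ over its vertices equals $L-1$, and an S cell contains $\epsilon^{-\nu}$ U cells. The graph therefore acts as a vertex for sound with weight

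$$
\epsilon^{(L+n-2)\nu+\sum\delta}.\tag{A1}
$$

If $\sum\delta$ is a half-integer, the integrand is odd in the transverse loop momenta and the graph vanishes. By comparison, a local vertex with $n\ge3$ sound legs has weight at most $\epsilon^{(n-2)(1+\nu)}$, and gradient corrections to the quadratic sound action have weight $\epsilon^2$.

Since $0<\nu\le1$, three conclusions follow.

1. The only correction to the sound propagator of order $\epsilon^\nu$ has $L=1$, $n=2$ and $\sum\delta=0$. This is $\Pi$. All other U graphs, and repeated insertions of $\Pi$, are $O(\epsilon^{2\nu})$.
2. A self-energy graph with a sound loop needs a vertex with $n\geq4$, or at least two vertices with $n=3$. It is $O(\epsilon^{3\nu})$ or $O(\epsilon^{4\nu})$, respectively. Collinear singularities are cut off by the dispersion (19). In two dimensions they raise the latter contribution by $\epsilon^{-1/4}$, as in Eq. (27), which leaves it subleading.
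3. The leading cubic vertex is $\Lambda$, with weight $\epsilon^{2\nu}$. For $d=2$ it exceeds the local vertices by a power. For $d=3$ it exceeds them by the logarithm in Eq. (25).

For a uniform static stress, the loop in Eq. (11) adds a term proportional to $|\sigma|^{2+\nu}$ to the energy, with a logarithm for $d=3$. This does not affect second derivatives at $\sigma=0$. The constants $\chi$, $\gamma$ and $B$ are therefore those of the exact ground-state energy, with derivatives taken on the stable side $\sigma\le0$.

## Appendix B. Damping at low temperature

Let $q$ and $T$ tend to zero at fixed $\tau=\hbar q/2k_BT$. The Bose factors in S and U are then of order one, and the counting of Appendix A is unchanged. The mean thermal stress is of order $\epsilon^{1+\nu}$, which modifies $\Pi$ only at relative order $\epsilon^\nu$. The collision rate of undulations is also of order $\epsilon^{1+\nu}$. This regime is thus collisionless, unlike that of Ref. [11]. The thermal loss of smectic order occurs only on scales much longer than those of region U.

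The frequency sum in Eq. (11) gives, for $\omega>0$,

$$
\mathrm{Im}\,\Pi=\frac{\pi\hbar}{2\rho_n^2}\int\frac{d^dk}{(2\pi)^d}\frac{k_\perp^4}{4E_1E_2}\Big[(1+n_1+n_2)\,\delta(\omega-E_1-E_2)+2(n_2-n_1)\,\delta(\omega-E_1+E_2)\Big].\tag{B1}
$$

Here $E_1$ and $E_2$ are the frequencies (9) at longitudinal momenta $k_y$ and $k_y-q_y$, and $n_{1,2}$ are their Bose occupations.

Set $\beta=(1+4m^2/Q^2)^{1/2}$. For first sound, only pair creation contributes. It has $0<\beta<1$ and two roots, $E_{1,2}=(\omega\pm\beta wq)/2$ and their interchange. For second sound, only the Landau term contributes. It has $\beta>1$ and one root, $E_{1,2}=(\beta wq\pm\omega)/2$.

Each root contributes $1/(2\beta|Q^2|)$ to $\int d(vk_y)\,\delta(\cdots)/4E_1E_2$. We change variables from $m$ to $\beta$, using $m=|Q||1-\beta^2|^{1/2}/2$, and apply Eq. (17). The result is

$$
\frac{\Gamma_j}{c_jq}=\frac{Z_j\eta}{32\pi}\Big(\frac{r_jq\ell}8\Big)^\nu\int_{R_j}d\beta\;\frac{|1-\beta^2|^{\nu/2}\,\sinh\tau c_j}{|\cosh\tau c_j-\cosh\tau\beta w|},\tag{B2}
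$$

with $R_1=(0,1)$ and $R_2=(1,\infty)$. At nonzero $\hbar\omega/k_BT$, both modes are therefore damped at order $q^{1+\nu}$, in every direction covered by Eq. (19).

For $\tau\to\infty$, the thermal rate of second sound vanishes as $\exp[-\tau(w-c_2)]$, up to a power. For first sound, the integral tends to $\int_0^1(1-\beta^2)^{\nu/2}d\beta$, which equals $\Gamma(1/4)^2/(6\sqrt{2\pi})$ for $d=2$ and $\pi/4$ for $d=3$. These values reproduce Eq. (20), providing a check that does not use the analytic continuation of Eq. (15).
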